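\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Singularities of admissible metrics]{Isolated singularities of admissible
metrics and the linear maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gursky and Viaclovsky showed that, for a class of fully nonlinear equations in
conformal geometry, a solution with an isolated singularity either has a H\"older
continuous extension or grows at the rate of the Green's function. We give a short
proof which uses only the weak maximum principle for linear operators and two
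explicit barriers. It applies to every admissible function on an arbitrary
background, whether or not it solves an equation.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this note is to give an elementary proof of the main result of
Gursky and Viaclovsky \cite{GV}, which classifies the isolated singularities of
certain curvature equations. The proof makes no use of derivative estimates,
Harnack inequalities, mollification, or blow-up limits.

We start with the relevant cones. Let $(M^n,g)$ be a smooth closed Riemannian
manifold, $n\geq 3$. All traces, eigenvalues and derivatives are taken with respect
to $g$. Throughout the paper,
\begin{align}\label{gamma}
0\leq\delta<\frac{1}{n-2},\qquad
\gamma=\frac{1+(2-n)\delta}{1+\delta}\in(0,1].
\end{align}

\begin{definition}
Let $\Gamma_\delta=\{\lambda\in\mathbf{R}^n:\lambda_i+\delta\sum_j\lambda_j>0
\text{ for all } i\}$. For a symmetric $2$-tensor $S$ we write
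$S\in\overline\Gamma_\delta$ if its eigenvalues lie in the closure of this cone,
that is, if
\begin{align}\label{cone}
S+\delta(\tr S)g\geq 0.
\end{align}
\end{definition}

Taking the trace of (\ref{cone}) shows that $\tr S\geq0$ whenever
$S\in\overline\Gamma_\delta$.

\subsection{Conformal geometry}
If $A$ is the Schouten tensor of $g$, then that of $g_u=e^{-2u}g$ is
\begin{align}\label{Au}
A_u=A+\nabla^2u+du\otimes du-\tfrac12|\nabla u|^2g.
\end{align}
The equations studied in \cite{GV} have the form
\begin{align}\label{eqn}
F(A_u)=f(x)e^{-2u}.
\end{align}
Here $F$ is a function of the eigenvalues, defined on the closure of an open convex
symmetric cone $\Gamma\subset\Gamma_\delta$ which contains the positive cone. It is
continuous, symmetric, concave and homogeneous of degree one; it is smooth, positive
and elliptic in $\Gamma$, and vanishes on $\partial\Gamma$. A solution is
\emph{admissible} if $A_u\in\overline\Gamma$. The model case is $F=\sigma_k^{1/k}$
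with $k>n/2$, for which $\delta=\frac{n-k}{n(k-1)}$ and $\gamma=2-n/k$.

Fix $O\in M$, let $\Omega=B(O,r_0)\setminus\{O\}$, and let $d(x)=d(x,O)$. The theorem
of Gursky and Viaclovsky is the following. (We use the numbering of the arXiv version
of \cite{GV}.)

\begin{theorem}[{\cite[Theorem 1.5]{GV}}]\label{GVthm}
Suppose $u\in C^4(\Omega)$ is an admissible solution of (\ref{eqn}), and $f$ vanishes
near $O$.

\noindent$(i)$ If $\liminf_{x\to O}u(x)>-\infty$, then $u$ has a $C^\gamma$
extension to $B(O,r_0)$.

\noindent$(ii)$ If $\liminf_{x\to O}u(x)=-\infty$, then for some constant $C$,
\begin{align}\label{growth}
2\log d(x)-C\leq u(x)\leq 2\log d(x)+C.
\end{align}
\end{theorem}

\begin{remark}
Since nothing is assumed at $\partial B(O,r_0)$, the conclusions are interior ones:
they hold on $B(O,r_1)$ for every $r_1<r_0$. (On a flat ball, consider
$u=2\log|x-x_0|$ with $x_0$ on the boundary.) They hold on all of $B(O,r_0)$ if $u$
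is Lipschitz near $\partial B(O,r_0)$.
\end{remark}

\subsection{Admissible functions}
An admissible solution satisfies $A_u\in\overline\Gamma_\delta$, and this is all we
will use. Theorem \ref{GVthm} is thus a special case of the next result.

\begin{theorem}\label{main}
Suppose $u\in C^{1,1}_{loc}(\Omega)$ and $A_u\in\overline\Gamma_\delta$ almost
everywhere.

\noindent$(i)$ If $\liminf_{x\to O}u(x)>-\infty$, then $u$ extends to a function in
$C^\gamma_{loc}(B(O,r_0))$.

\noindent$(ii)$ If $\liminf_{x\to O}u(x)=-\infty$, then $u(x)-2\log d(x)$ has a
finite limit as $x\to O$. In particular, (\ref{growth}) holds.
\end{theorem}

\begin{remark}
Theorem \ref{main} also contains Theorems 1.11 and 1.15--1.17 of \cite{GV}, without
their hypotheses of scale-invariant estimates or local conformal flatness. The
$W^{1,p}$-estimates of that paper are not needed, and we do not discuss them.
\end{remark}

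The proof is organized around two powers of the conformal factor,
\begin{align}\label{vw}
v=e^{\gamma u/2},\qquad w=e^{-(n-2)u/2}=v^{-m},\qquad m=\frac{n-2}{\gamma}.
\end{align}
To bound $v(x)-v(y)$ for a fixed $y$, we retain just one of the linear inequalities
contained in the cone condition. A linear maximum principle is unaffected by the
puncture, so a single comparison gives the H\"older estimate. For the growth rate, we
subtract from $w$ the largest possible multiple of an approximate Green's function
with pole at $O$. If the remainder is large at points $y_j\to O$, then by the H\"older
estimate it is large on small balls around them. It therefore dominates a fixed
multiple of the approximate Green's function with pole at $y_j$, and letting
$y_j\to O$ contradicts maximality.

\subsection{H\"older extension}
The singular alternative is easy to exclude in two natural situations.

\begin{corollary}\label{cor}
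Let $u\in C^2(\Omega)$ be an admissible solution of (\ref{eqn}). If $g_u$ has finite
volume, or if $f\geq c_0>0$ near $O$, then $u$ extends to a function in
$C^\gamma_{loc}(B(O,r_0))$.
\end{corollary}

The case $f\geq c_0$ is proved in \cite[Theorem 1.24]{GV} for locally conformally
flat $g$ and particular $F$, and is conjectured there for general $g$.

\subsection{Relation to earlier work}
In \cite{GV} the puncture is crossed by means of integral estimates and
mollification. The local $C^2$-estimate of Chen \cite{Chen} is used both to absorb
the errors due to the background metric and to obtain the Harnack inequality behind
the lower bound in (\ref{growth}).

The closest result to Theorem \ref{main} is due to Trudinger and Wang \cite{TW2}. On
a general background they obtain the same dichotomy, including the limit in $(ii)$,
for limits of metrics which are smooth and admissible across the singular point. They
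too combine H\"older continuity with superharmonicity, but do so through conformal
normal coordinates, differential inequalities for a radial envelope, a blow-up
argument and the strong maximum principle.

On a flat background, Li \cite{Li} proved the H\"older extension of $e^u$ for the
$\sigma_k$-cones with $k>n/2$. Li and Nguyen \cite{LN1} proved a sharper, rigid form
of the dichotomy for viscosity supersolutions when $(1,0,\dots,0)\in\partial\Gamma$,
using the removable singularity theorem of \cite{CLN}. In \cite{LN2} they show that
$d^{n-2}w$ converges for certain blow-up limits on manifolds, by gradient estimates,
rescaling and a symmetry theorem. See also \cite{HL} for H\"older regularity under
general cone conditions.

Several of our ingredients are borrowed, although all are proved below. Lemma
\ref{linear} is taken from \cite{GV}. Comparison with $r^\gamma$ goes back to
\cite{TW1}, and quadratic corrections to this comparison appear in \cite{GV,TW2}. The
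barrier (\ref{G}) is essentially that of \cite[Lemma 3.3]{LN2}. Lemma \ref{max} is a
classical device (compare \cite{GS,CLN}), and subtracting a maximal multiple of the
fundamental solution is familiar from proofs of B\^ocher's theorem. What we have not
found in the literature on this problem is the use of one linear operator to handle
the puncture and the curved background together (Proposition \ref{holder}), and the
replacement of the Harnack inequality and blow-up by a moving pole (Proposition
\ref{limit}).

\section{Admissibility and linear inequalities}

Until Section \ref{ext}, $u$ is as in Theorem \ref{main} and $v,w$ are given by
(\ref{vw}). Fix $K\geq0$ with $\frac{n-2}{2}\tr A\leq K$ on $M$. The definition of
$\gamma$ is equivalent to the identity
\begin{align}\label{id}
(p-1)+\delta(p+n-2)=(1+\delta)(p-\gamma),\qquad p\in\mathbf{R}.
\end{align}

\begin{lemma}\label{linear}
Almost everywhere in $\Omega$,
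\begin{align*}
\Delta w\leq Kw\qquad\text{and}\qquad
\nabla^2v+\tfrac{\gamma}{2}vA\in\overline\Gamma_\delta.
\end{align*}
\end{lemma}

\begin{proof}
By (\ref{Au}), $\Delta w=\frac{n-2}{2}(\tr A-\tr A_u)w\leq Kw$. Also by (\ref{Au}),
\begin{align*}
\nabla^2v+\tfrac\gamma2vA=\tfrac\gamma2v\big(A_u+\tfrac12T\big),\qquad
T=|\nabla u|^2g-(2-\gamma)\,du\otimes du.
\end{align*}
The eigenvalues of $T$ are $|\nabla u|^2(\gamma-1,1,\dots,1)$, so
$T\in\overline\Gamma_\delta$ by (\ref{id}) with $p=\gamma$. Condition (\ref{cone}) is
preserved by sums and positive multiples, and the lemma follows.
\end{proof}

\section{Preliminary estimates for singular functions}

\subsection{A maximum principle}
Let $L=a^{ij}\nabla_i\nabla_j$ with $(a^{ij})$ bounded and non-negative. We will use
the following fact: a $C^{1,1}$ function $\varphi$ cannot satisfy $L\varphi\geq c>0$
almost everywhere near an interior maximum point. For $\varphi\in C^2$, which is all
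that Theorem \ref{GVthm} requires, this is the second derivative test. For
$\varphi\in C^{1,1}$ it is Bony's maximum principle \cite{Bony}.

\begin{lemma}\label{max}
Let $U\subset M$ be an open set containing $O$, and let $L=a^{ij}\nabla_i\nabla_j$
with $(a^{ij})$ bounded, continuous and positive definite in $U$. Suppose
$h\in C^{1,1}_{loc}(U\setminus\{O\})\cap C^0(\overline U\setminus\{O\})$ is bounded
above, $h\leq0$ on $\partial U$, and $Lh\geq c>0$ almost everywhere on $\{h>0\}$.
Then $h\leq0$.
\end{lemma}

\begin{proof}
Take coordinates centered at $O$ in which $(a^{ij}(O))$ is the identity matrix. Let
$\chi$ be a smooth positive function on $M\setminus\{O\}$ equal to $|x|^{-1/2}$ near
$O$. Then
\begin{align*}
L\chi=\Big(-\frac{2n-5}{4}+o(1)\Big)|x|^{-5/2}\qquad\text{as }x\to O,
\end{align*}
so $L\chi\leq C$ on $U\setminus\{O\}$. Suppose $h$ is positive somewhere. Then so is
$h-\epsilon\chi$ for small $\epsilon>0$. This function is negative on $\partial U$
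and tends to $-\infty$ at $O$, so it has a positive maximum in $U\setminus\{O\}$. Near
the maximum point $h>0$, and hence $L(h-\epsilon\chi)\geq c-C\epsilon$. This is
impossible once $C\epsilon<c$.
\end{proof}

\subsection{Comparison with a pole}
Let $0<R<1/6$ be such that $2R<r_0$ and $6R$ is less than the injectivity radius, and
set $B=B(O,2R)$. Given $y\in B(O,R)$, we write $r=d(\cdot,y)$. Then $r<3R$ on
$\overline B$ and $r>R$ on $\partial B$. On $\overline B\setminus\{y\}$ we have
$|\nabla r|=1$ and $\Delta r=(n-1)/r+O(r)$, so
\begin{align}\label{radial}
\begin{split}
\nabla^2r^p(\nabla r,\nabla r)&=p(p-1)r^{p-2},\\
\Delta r^p&=p(p+n-2)r^{p-2}+O(r^p).
\end{split}
\end{align}
The implied constants here and below do not depend on $y$ or $R$. We will take $R$
small enough for (\ref{Gsub}) and (\ref{super}) to hold, and then keep it fixed.

Our approximate Green's function with pole at $y$ is
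\begin{align}\label{G}
G_y=r^{2-n}\big(1-\sqrt{r/R}\big).
\end{align}
It satisfies $G_y\leq r^{2-n}$, is positive where $r<R$, and is negative on
$\partial B$. By (\ref{radial}), for small $R$,
\begin{align}\label{Gsub}
\Delta G_y-KG_y=R^{-1/2}r^{1/2-n}\Big(\frac{2n-5}{4}+O(R^2)\Big)\geq1
\quad\text{in }B\setminus\{y\}.
\end{align}

\begin{lemma}\label{pole}
Let $z\in C^{1,1}_{loc}(\overline B\setminus\{O\})$ satisfy $z\geq0$ and
$\Delta z\leq Kz$ almost everywhere. Let $0<\rho<d(y)<R$ and $\epsilon>0$. If
$z\geq\epsilon\rho^{2-n}$ on $\partial B(y,\rho)$, then $z\geq\epsilon G_y$ on
$B\setminus\big(\overline{B(y,\rho)}\cup\{O\}\big)$.
\end{lemma}

\begin{proof}
On $U=B\setminus\overline{B(y,\rho)}$, the function $h=\epsilon G_y-z$ is bounded
above and satisfies $\Delta h\geq Kh+\epsilon$. Also $h\leq0$ on $\partial U$. Apply
Lemma \ref{max} with $L=\Delta$.
\end{proof}

\begin{corollary}\label{bounded}
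The function $v$ is bounded on $\overline B\setminus\{O\}$.
\end{corollary}

\begin{proof}
Take $d(y)=R/2$ and $\rho=R/4$. Since $w$ is positive and continuous on
$\partial B(y,\rho)$, Lemma \ref{pole} applies to $z=w$ with some $\epsilon>0$. Thus
$\liminf_{x\to O}w(x)\geq\epsilon G_y(O)>0$, and $v=w^{-1/m}$ is bounded near $O$.
Away from $O$ it is continuous.
\end{proof}

\section{The H\"older estimate}

\begin{proposition}\label{holder}
There is a constant $H>0$ such that
\begin{align*}
|v(x)-v(y)|\leq H\,d(x,y)^\gamma\qquad\text{for all }x,y\in B(O,R)\setminus\{O\}.
\end{align*}
\end{proposition}

\begin{proof}
Fix $y$, and on $U=B\setminus\{y\}$ define
\begin{align*}
L\varphi=\nabla^2\varphi(\nabla r,\nabla r)+(\delta+r^2)\Delta\varphi.
\end{align*}
The coefficients are bounded, continuous and positive definite in $U$; the term $r^2$
is there to ensure this when $\delta=0$. Every $S\in\overline\Gamma_\delta$ satisfies
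$S(\nabla r,\nabla r)+(\delta+r^2)\tr S\geq0$. So by Lemma \ref{linear} and Corollary
\ref{bounded},
\begin{align}\label{sub}
Lv\geq-C_0\qquad\text{almost everywhere in }U,
\end{align}
with $C_0\geq0$ independent of $y$. On the other hand, (\ref{radial}) and (\ref{id})
give $Lr^p=(1+\delta)p(p-\gamma)r^{p-2}+O(r^p)$. Hence, for small $R$,
\begin{align}\label{super}
L(r^\gamma-r^2)=-2(1+n\delta)+O(R^\gamma)\leq-1.
\end{align}
Now put
\begin{align*}
H=C_0+1+2R^{-\gamma}\sup_{\overline B\setminus\{O\}}v,\qquad
h=v-v(y)-H(r^\gamma-r^2).
\end{align*}
Then $h$ is bounded, and $Lh\geq1$ by (\ref{sub}) and (\ref{super}). We have
$h(y)=0$. On $\partial B$ we have $R<r<1/2$, so $r^\gamma-r^2\geq R^\gamma/2$ and
$h\leq0$. Lemma \ref{max} yields $h\leq0$ everywhere, and therefore
$v(x)-v(y)\leq H\,d(x,y)^\gamma$. Exchanging $x$ and $y$ finishes the proof.
\end{proof}

\section{The proof of Theorems \ref{GVthm} and \ref{main}}

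It remains to determine the growth of $w$.

\begin{proposition}\label{limit}
The limit of $d(x)^{n-2}w(x)$ as $x\to O$ exists and is finite.
\end{proposition}

\begin{proof}
Let $\alpha$ be the largest non-negative number such that
\begin{align*}
z=w-\alpha G_O\geq0\qquad\text{on }\overline B\setminus\{O\}.
\end{align*}
It exists because $w>0$ and $G_O$ is positive somewhere. By Lemma \ref{linear} and
(\ref{Gsub}), $\Delta z\leq Kz$. Since $d^{n-2}G_O\to1$ at $O$, we have
$\liminf_{x\to O}d^{n-2}w\geq\alpha$. We claim that the upper limit is at most
$\alpha$.

If not, there are $b>\alpha$ and points $y_j\to O$, with $d_j=d(y_j)<R/2$, such that
$w(y_j)\geq b\,d_j^{2-n}$. Equivalently, $v(y_j)\leq b^{-1/m}d_j^\gamma$. Let
$0<\theta<1$. On $\partial B(y_j,\theta d_j)$, Proposition \ref{holder} gives
$v\leq(b^{-1/m}+H\theta^\gamma)d_j^\gamma$, while $G_O\leq((1-\theta)d_j)^{2-n}$. On
this sphere, therefore,
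\begin{align*}
z\geq\kappa\,d_j^{2-n},\qquad
\kappa=(b^{-1/m}+H\theta^\gamma)^{-m}-\alpha(1-\theta)^{2-n}.
\end{align*}
As $\theta\to0$ we have $\kappa\to b-\alpha>0$. Fix $\theta$ with $\kappa>0$, and note
that $\epsilon=\kappa\theta^{n-2}$ does not depend on $j$. By Lemma \ref{pole} with
$\rho=\theta d_j$,
\begin{align*}
z\geq\epsilon G_{y_j}\qquad\text{on }
B\setminus\big(\overline{B(y_j,\theta d_j)}\cup\{O\}\big).
\end{align*}
Letting $j\to\infty$ at each fixed point of $B\setminus\{O\}$, we obtain
$z\geq\epsilon G_O$. That is, $w\geq(\alpha+\epsilon)G_O$, contrary to the choice of
$\alpha$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{GVthm} and \ref{main}]
By Proposition \ref{holder}, $v$ extends to a function in $C^\gamma(B(O,R))$. The two
cases of the theorems correspond to $v(O)>0$ and $v(O)=0$.

If $v(O)>0$, then $u=\frac2\gamma\log v$ is of class $C^\gamma$ near $O$. Elsewhere
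it is locally Lipschitz, and $(i)$ follows.

If $v(O)=0$, then $v\leq Hd^\gamma$, that is, $d^{n-2}w\geq H^{-m}$ near $O$. The
limit in Proposition \ref{limit} is therefore positive, and
\begin{align*}
u-2\log d=-\frac{2}{n-2}\log\big(d^{n-2}w\big)
\end{align*}
has a finite limit at $O$. Being continuous on $\Omega$, this function is bounded on
$B(O,r_1)\setminus\{O\}$ for each $r_1<r_0$. This proves $(ii)$.
\end{proof}

\section{H\"older extension}\label{ext}

\begin{proof}[Proof of Corollary \ref{cor}]
Suppose that (\ref{growth}) holds; by Theorem \ref{main} it is enough to reach a
contradiction. Since $e^{-nu}\geq c\,d^{-2n}$ near $O$, the volume of $g_u$ is
infinite. This settles the first case.

Assume now that $f\geq c_0$ near $O$. Averaging over permutations of the eigenvalues
and using concavity, we find $F(A_u)\leq\frac1nF(1,\dots,1)\tr A_u$. So by
(\ref{Au}), (\ref{eqn}) and (\ref{growth}), near $O$ we have
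\begin{align*}
\Delta u\geq\tr A_u-\tr A\geq c_1d^{-4}
\end{align*}
for some $c_1>0$. Let $d(y)=2\rho$ be small and $r=d(\cdot,y)$. Then
$u-c_2\rho^{-4}r^2$ is subharmonic in $B(y,\rho)$ for some $c_2>0$ independent of
$\rho$, and consequently
\begin{align*}
\max_{\partial B(y,\rho)}u-u(y)\geq c_2\rho^{-2}.
\end{align*}
By (\ref{growth}), the left-hand side stays bounded as $\rho\to0$. This is a
contradiction.
\end{proof}

\begin{thebibliography}{CLN}

\bibitem[Bo]{Bony}
J.-M. Bony, \emph{Principe du maximum dans les espaces de Sobolev}, C. R. Acad. Sci.
Paris S\'er. A \textbf{265} (1967), 333--336.

\bibitem[CLN]{CLN}
L. Caffarelli, Y.Y. Li, and L. Nirenberg, \emph{Some remarks on singular solutions of
nonlinear elliptic equations III: viscosity solutions including parabolic operators},
Comm. Pure Appl. Math. \textbf{66} (2013), 109--143; arXiv:1101.2833.

\bibitem[Ch]{Chen}
S.-Y. S. Chen, \emph{Local estimates for some fully nonlinear elliptic equations},
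Int. Math. Res. Not. (2005), 3403--3425.

\bibitem[GS]{GS}
D. Gilbarg and J. Serrin, \emph{On isolated singularities of solutions of second order
elliptic differential equations}, J. Analyse Math. \textbf{4} (1955/56), 309--340.

\bibitem[GV]{GV}
M. J. Gursky and J. Viaclovsky, \emph{Convexity and singularities of curvature
equations in conformal geometry}, Int. Math. Res. Not. (2006); arXiv:math/0504066.

\bibitem[HL]{HL}
F. R. Harvey and H. B. Lawson, Jr., \emph{Tangents to subsolutions: existence and
uniqueness, Part I}, arXiv:1408.5797.

\bibitem[Li]{Li}
Y.Y. Li, \emph{Conformally invariant fully nonlinear elliptic equations and isolated
singularities}, J. Funct. Anal. \textbf{233} (2006), 380--425; arXiv:math/0504597.

\bibitem[LN1]{LN1}
Y.Y. Li and L. Nguyen, \emph{Harnack inequalities and B\^ocher-type theorems for
conformally invariant fully nonlinear degenerate elliptic equations}, Comm. Pure Appl.
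Math. \textbf{67} (2014), 1843--1876; arXiv:1206.6264.

\bibitem[LN2]{LN2}
Y.Y. Li and L. Nguyen, \emph{A compactness theorem for a fully nonlinear Yamabe problem
under a lower Ricci curvature bound}, J. Funct. Anal. \textbf{266} (2014), 3741--3771;
arXiv:1212.0460.

\bibitem[TW1]{TW1}
N. S. Trudinger and X.-J. Wang, \emph{Hessian measures II}, Ann. of Math. (2)
\textbf{150} (1999), 579--604.

\bibitem[TW2]{TW2}
N. S. Trudinger and X.-J. Wang, \emph{On Harnack inequalities and singularities of
admissible metrics in the Yamabe problem}, Calc. Var. Partial Differential Equations
\textbf{35} (2009), 317--338; arXiv:math/0509341.

\end{thebibliography}

\end{document}
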